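\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ta}{\widetilde{\alpha}}

\begin{document}

\title[Trigonometric solutions with phases]{Trigonometric solutions of WDVV equations with phases and their restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alkadhem and Feigin showed that a trigonometric solution of WDVV equations restricts to certain non-isotropic linear subspaces. We extend this to every stratum of the associated toric arrangement, including the isotropic ones. The restricted prepotentials contain phases, so we study solutions built from arbitrary affine functions. We prove that the linear parts of these functions can always be taken in a lattice, and that a translation makes the phases rational multiples of $\pi$. If the residues are positive, then a translation removes the phases completely, and in dimension at least three the solution comes from a trigonometric $\vee$-system with positive multiplicities.
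\end{abstract}

\maketitle

\section{Introduction}

The Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations express the associativity of a multiplication defined by the third derivatives of a prepotential \cite{D}. Veselov described their logarithmic solutions by configurations of covectors called $\vee$-systems \cite{V}, and Feigin and Veselov proved that such solutions restrict to the intersections of the singular hyperplanes \cite{FV}. Real $\vee$-systems have recently been shown to define simplicial arrangements \cite{BPV}. The irreducible ones are infinitesimally projectively rigid in rank at least three \cite{BV}.

The trigonometric counterparts of these solutions have the form
\begin{equation}\label{standard}
F=\frac13y^3+y\,G_\A(x,x)+\lambda\sum_{\alpha\in\A}c_\alpha f(\alpha(x)),\qquad G_\A=\sum_{\alpha\in\A}c_\alpha\,\alpha\otimes\alpha .
\end{equation}
Here $x\in V\cong\C^N$, $f'''(z)=\cot z$, the finite set $\A\subset V^*$ lies in a lattice of rank $N$, and $G_\A$ is non-degenerate. For root systems they were found by Martini and Hoevenaars \cite{MH} (see also \cite{S}), and in the simply laced case they describe the quantum cohomology of resolutions of simple singularities \cite{BG}. Feigin related the general ansatz \eqref{standard} to trigonometric $\vee$-systems \cite{F}.

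Alkadhem and Feigin proved that a solution \eqref{standard} restricts to an intersection $W$ of hyperplanes $\alpha(x)=0$ \cite[Theorem 4.4]{AF}. They assume that $G_\A|_W$ is non-degenerate and that certain sums of multiplicities of collinear covectors do not vanish. A version for the commutativity equations, under similar assumptions, is given in \cite{AF2}. However, the third derivatives of \eqref{standard} have poles on the hyperplanes $\alpha(x)\in\pi\Z$, which form a toric arrangement. The strata of this arrangement which avoid the identity of the torus are not covered by these results. On such a stratum the arguments of $f$ acquire constant terms, which we call \emph{phases}, so the restriction appears to leave the class \eqref{standard}.

In this paper we allow arbitrary phases, arbitrary complex covectors and an arbitrary metric. In section \ref{s:criterion} we give a necessary and sufficient condition for WDVV equations in this setting.

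In section \ref{s:restriction} we prove the restriction theorem for all strata and all complex multiplicities (Theorem \ref{t:restriction}). If the metric degenerates on a stratum, then the solution descends to the quotient by the kernel. For trigonometric $\vee$-systems no assumption on collinear covectors is needed. For general solutions an example shows that the assumptions of \cite{AF} on collinear covectors cannot simply be omitted.

In section \ref{s:lattice} we show that the lattice assumption of \cite{F,AF} is a consequence of WDVV equations, and that the phases belong to $\pi\Q$ after a translation (Theorem \ref{t:lattice}).

Sections \ref{s:planes} and \ref{s:positive} deal with solutions whose residues are positive. We prove that each of them takes the form \eqref{standard} after a translation and a rescaling. For $N\geq3$ the resulting configuration is a trigonometric $\vee$-system with positive multiplicities (Theorem \ref{t:positive}). In particular, this class of solutions is closed under restriction to all toric strata of dimension at least three. We do not know whether phases can be removed for all complex multiplicities, or whether positive multiplicities can always be achieved for $N=2$.

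\section{Prepotentials with phases and WDVV equations}\label{s:criterion}

Let $V$ be a complex vector space of dimension $N\geq2$ with a non-degenerate symmetric bilinear form $G$. For $\alpha,\beta\in V^*$ define $\alpha^\vee\in V$ by $G(\alpha^\vee,\cdot)=\alpha$ and put $(\alpha,\beta)=\alpha(\beta^\vee)$. Let $\ell_j=\alpha_j+a_j$, $j\in J$, be finitely many affine functions, where $0\neq\alpha_j\in V^*$ and $a_j\in\C$. We consider the prepotential
\begin{equation}\label{F}
F=\frac13y^3+y\,G(x,x)+\lambda\sum_{j\in J}c_jf(\ell_j(x)),\qquad c_j\in\C,\quad\lambda\in\C^*.
\end{equation}
The WDVV equations are $F_rF_{N+1}^{-1}F_s=F_sF_{N+1}^{-1}F_r$, where $x_{N+1}=y$ and $F_r$ is the Hessian matrix of $\partial F/\partial x_r$. We ignore quadratic terms in prepotentials, so $F$ is determined by $G$, $\lambda$ and the tensor
$$T=\sum_{j}c_j\cot\ell_j\;\alpha_j^{\otimes3}.$$
Two operations preserve solutions. A \emph{translation} of $x$ changes only the phases $a_j$. A \emph{rescaling} $F\mapsto h^{3/2}F(x,h^{-1/2}y)$ replaces $(G,\lambda)$ with $(hG,h^{3/2}\lambda)$.

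For $u,v\in V$ put $u\circ v=\sum_jc_j\alpha_j(u)\alpha_j(v)\cot\ell_j\;\alpha_j^\vee$, and define
$$K(u,v,u',v')=G(u\circ u',v\circ v')-G(u\circ v',v\circ u').$$
Explicitly,
\begin{equation}\label{K}
K=\sum_{j<k}c_jc_k(\alpha_j,\alpha_k)\cot\ell_j\cot\ell_k\;(\alpha_j\wedge\alpha_k)^{\otimes2}.
\end{equation}
The WDVV equations say that the multiplication $u*v=\frac\lambda2u\circ v+G(u,v)E$ with identity $E=\partial_y$ is associative (cf.\ \cite[section 2]{AF}). This amounts to
\begin{equation}\label{WDVV}
K(u,v,u',v')=-\frac4{\lambda^2}\big(G(u,u')G(v,v')-G(u,v')G(v,u')\big).
\end{equation}

For an affine subspace $X\subset V$ let
$$J_X=\{j\colon\sin\ell_j|_X=0\},\qquad G_X=\sum_{j\in J_X}c_j\,\alpha_j\otimes\alpha_j.$$
Thus $G_X$ is the sum of the forms $G_H$ over the hyperplanes $H\supset X$.

\begin{definition}
Let $H$ be an affine hyperplane parallel to $\ker\alpha$. We call $H$ a mirror if $G_H\neq0$. We call $H$ balanced if $\alpha\wedge G_Y(\alpha^\vee,\cdot)=0$ for every affine subspace $Y\subset H$ of dimension $N-2$.
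\end{definition}

If $H=\{\ell=0\}$, $d\ell=\alpha$ and $G_H=w\,\alpha\otimes\alpha$, then the polar part of $T$ along $H$ is $w\alpha^{\otimes3}/\ell$. So the mirrors are exactly the poles of $T$. The balancing condition is Veselov's $\vee$-condition \cite{V} imposed at $Y$. The analysis of poles below follows \cite{F}.

\begin{lemma}\label{l:liouville}
Let $\Psi$ be a polynomial in finitely many functions $\cot\ell$, where the $\ell$ are non-constant affine functions on a complex affine space. If $\Psi$ has no poles, then it is constant. If moreover $\Psi$ is a linear combination of the functions $\cot\ell$, then $\Psi=0$.
\end{lemma}
\begin{proof}
Choose $v$ with $\operatorname{Im}d\ell(v)\neq0$ for all $\ell$. On a line $x+zv$ the poles of the cotangents form finitely many arithmetic progressions. Hence there are arbitrarily large circles $|z|=r$ which stay at a fixed distance from these poles, and $\Psi$ is uniformly bounded on them. Therefore $\Psi$ is constant on the line. As $z\to\pm\infty$ along the real axis, $\cot\ell$ tends to $\mp\ii\operatorname{sign}\operatorname{Im}d\ell(v)$ for every $x$. Both statements follow.
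\end{proof}

\begin{lemma}\label{l:tangent}
A hyperplane $H$ parallel to $\ker\alpha$ is balanced if and only if $\alpha(u\circ v)=0$ on $H$ for all $u,v\in\ker\alpha$.
\end{lemma}
\begin{proof}
The terms with $\alpha_j\in\C\alpha$ do not contribute to $u\circ v$. Let $Y\subset H$ be the zero set of a non-constant affine function $z$ on $H$. The polar part of $\alpha(u\circ v)|_H$ along $Y$ is $G_Y(\alpha^\vee,u)\,dz(v)/z$. It remains to apply Lemma \ref{l:liouville}.
\end{proof}

\begin{theorem}\label{t:criterion}
The tensor $K$ is constant if and only if all mirrors are balanced. Consequently, \eqref{F} satisfies WDVV equations if and only if all mirrors are balanced and \eqref{WDVV} holds with $K$ replaced by
$$-\sum_{j<k}\varepsilon_j\varepsilon_kc_jc_k(\alpha_j,\alpha_k)(\alpha_j\wedge\alpha_k)^{\otimes2},$$
where $\varepsilon_j=\operatorname{sign}\operatorname{Im}\alpha_j(v)$ for a generic $v\in V$.
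\end{theorem}
\begin{proof}
Let $G_H=w\,\alpha\otimes\alpha$. By \eqref{K} the tensor $K$ has at most a simple pole along $H$, with residue
$$w\sum_{\alpha_k\notin\C\alpha}c_k(\alpha,\alpha_k)\cot\ell_k|_H\;(\alpha\wedge\alpha_k)^{\otimes2}.$$
The correspondence $\alpha\wedge\beta\leftrightarrow\beta|_{\ker\alpha}$ is a linear isomorphism. So by Lemma \ref{l:tangent} the residue vanishes exactly when $w=0$ or $H$ is balanced. The statement follows from Lemma \ref{l:liouville} and the limit computed in its proof.
\end{proof}

Recall that for $\alpha\in\A$ an \emph{$\alpha$-series} is a set $\Gamma=\A\cap(\pm\gamma+\Z\alpha)$ with $\gamma\notin\C\alpha$. The configuration in \eqref{standard} is a \emph{trigonometric $\vee$-system} \cite{F} if, with $G=G_\A$,
\begin{equation}\label{vee}
\sum_{\beta\in\Gamma}c_\beta(\alpha,\beta)\,\alpha\wedge\beta=0
\end{equation}
for all $\alpha\in\A$ and all $\alpha$-series $\Gamma$. We will use the following part of \cite[Theorem 2.9]{AF}. If \eqref{standard} satisfies WDVV equations and $\sum_{\gamma\in\delta}c_\gamma\,\gamma\otimes\gamma\neq0$ for each non-empty set $\delta\subset\A$ of collinear covectors, then $\A$ is a trigonometric $\vee$-system.

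\begin{proposition}\label{p:vee}
For a trigonometric $\vee$-system $\A$ every hyperplane $\alpha(x)=\pi k$, where $\alpha\in\A$ and $k\in\Z$, is balanced.
\end{proposition}
\begin{proof}
Let $Y$ lie in this hyperplane. The covectors $\beta\in\A\setminus\C\alpha$ with $\sin\beta|_Y=0$ form a union of $\alpha$-series, and we add up the corresponding relations \eqref{vee}.
\end{proof}

\section{Restriction to arbitrary strata}\label{s:restriction}

In this section we adapt the method of \cite{FV,AF} to affine and isotropic subspaces. Let $X=x_0+W$ be a non-empty intersection of balanced hyperplanes, where $W\subset V$ is a linear subspace. Let $W_0$ be the kernel of $G|_W$, and let $\overline G$ be the induced non-degenerate form on $\overline W=W/W_0$.

\begin{lemma}\label{l:closed}
For $u,v\in W$ the product $u\circ v$ is holomorphic near a generic point of $X$, and its value at this point belongs to $W$.
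\end{lemma}
\begin{proof}
Only the terms with $\alpha_j|_W\neq0$ contribute, and they are regular at generic points of $X$. Let $H\supset X$ be a balanced hyperplane parallel to $\ker\alpha$. By Lemma \ref{l:tangent} the function $\alpha(u\circ v)$ vanishes at generic points of $H$. By continuity it vanishes at generic points of $X$.
\end{proof}

\begin{lemma}\label{l:cancel}
The terms with $\alpha_j|_{W_0}\neq0$ cancel in the restriction of $T$ to $X$.
\end{lemma}
\begin{proof}
Write this restriction as $\sum_\beta\psi_\beta\,\beta^{\otimes3}$, where the covectors $\beta\in W^*$ are pairwise non-collinear and $\psi_\beta$ is a linear combination of cotangents with poles on level sets of $\beta$. For $e\in W_0$ and $u,v\in W$ Lemma \ref{l:closed} gives $T(u,v,e)=G(u\circ v,e)=0$. Thus $\sum_\beta\beta(e)\psi_\beta\,\beta^{\otimes2}=0$. Different summands have no common polar hyperplanes. So if $\beta(e)\neq0$, then $\psi_\beta$ has no poles, and it vanishes by Lemma \ref{l:liouville}.
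\end{proof}

\begin{theorem}\label{t:restriction}
Suppose that \eqref{F} satisfies WDVV equations, and let $X=x_0+W$ be a non-empty intersection of balanced hyperplanes. Let $\overline J$ consist of the indices with $\alpha_j|_W\neq0$ and $\alpha_j|_{W_0}=0$. Then
\begin{equation}\label{FX}
F_X=\frac13y^3+y\,\overline G(\xi,\xi)+\lambda\sum_{j\in\overline J}c_jf\big(\alpha_j(\xi)+\ell_j(x_0)\big),\qquad\xi\in\overline W,
\end{equation}
satisfies WDVV equations. This applies to every non-empty intersection of mirrors. For a solution \eqref{standard} given by a trigonometric $\vee$-system it applies to every non-empty intersection of hyperplanes $\alpha(x)=\pi k$, where $\alpha\in\A$ and $k\in\Z$.
\end{theorem}
\begin{proof}
By Lemma \ref{l:cancel} the tensor $T$ of $F_X$ pulls back to the restriction of $T$ to $X$. By Lemma \ref{l:closed} the product $\circ$ for $F_X$ is therefore the image in $\overline W$ of the product $\circ$ for $F$. Identity \eqref{WDVV} with arguments in $W$ holds at generic points of $X$ by continuity, and it is exactly identity \eqref{WDVV} for $F_X$. The last two assertions follow from Theorem \ref{t:criterion} and Proposition \ref{p:vee}.
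\end{proof}

Theorem 4.4 of \cite{AF} is the case where $F$ has the form \eqref{standard}, $W_0=0$, and $X$ is an intersection of mirrors through the origin. For linear subspaces the $\vee$-conditions are inherited as well.

\begin{proposition}
Let $\A$ be a trigonometric $\vee$-system, and let $W$ be the common kernel of a subset $\mathcal B\subset\A$. The non-zero restrictions $\alpha|_W$ which vanish on $W_0$ form a trigonometric $\vee$-system on $\overline W$ with the bilinear form $\overline G$. Here the multiplicities of equal restrictions are added up.
\end{proposition}
\begin{proof}
Pass to $\A\cup(-\A)$, sharing each multiplicity equally between opposite covectors. Then \eqref{vee} says that $\sum c_\gamma\alpha(\gamma^\vee)=0$, where $\gamma$ runs over the elements of $\A$ in any coset of $\Z\alpha$ outside $\C\alpha$. For $0\neq\beta\in W^*$ put $\overline c_\beta=\sum c_\gamma$ and $v_\beta=\sum c_\gamma\gamma^\vee$, with summation over $\gamma|_W=\beta$. The conditions for $\alpha\in\mathcal B$ give $v_\beta\in W$, and we have $G(v_\beta,\cdot)|_W=\overline c_\beta\beta$.

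Hence $\overline c_\beta=0$ unless $\beta|_{W_0}=0$, so the bilinear form of the new configuration is $\overline G$. If $\beta|_{W_0}=0$, then $v_\beta$ projects to $\overline c_\beta\beta^\vee\in\overline W$. The conditions for $\alpha|_W$ now follow, since the preimage of an $\alpha|_W$-series is a union of $\alpha$-series.
\end{proof}

\begin{remark}
The bilinear form of the family $BC_n(q,r,s;\underline m)$ from \cite[section 5]{AF} is proportional to $\sum m_i\xi_i^2$. If the parameters are continued to $m_1+m_2=0$, then the hyperplane $\xi_1=\xi_2$ is isotropic, and the restriction is the $BC_{n-2}$ system with parameters $m_3,\dots,m_n$. This drop of rank by two is analogous to the Duflo--Serganova reduction for Lie superalgebras \cite{DS}.
\end{remark}

The next statement shows that Theorems 2.9 and 4.4 of \cite{AF} are false without their assumptions on collinear covectors. For the first theorem this was expected in \cite[Remark 2.10]{AF}.

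\begin{proposition}\label{p:example}
Let $\A$ consist of $e^1\pm e^2$ and $e^3\pm e^4$ with multiplicity $1$, of $e^i\pm e^j$ with multiplicity $-1$, and of $2(e^i\pm e^j)$ with multiplicity $\frac14$, where $i\in\{1,2\}$ and $j\in\{3,4\}$. Then \eqref{standard} satisfies WDVV equations for a suitable $\lambda$, but $\A$ is not a trigonometric $\vee$-system. The restriction to $x_1=x_3$ does not satisfy WDVV equations for any $\lambda$.
\end{proposition}
\begin{proof}
We have $G_\A(x,x)=2\sum x_i^2$ and $2\cot2z-\cot z=\cot(z+\frac\pi2)$. So up to a rescaling $F$ is the translate by $(\frac\pi2,\frac\pi2,0,0)$ of the $D_4$ solution \cite{MH}. The covector $2(e^1-e^4)$ forms an $(e^1-e^3)$-series on its own, and it is not orthogonal to $e^1-e^3$, so \eqref{vee} fails.

On the hyperplane $x_1=x_3=z$ the only mirrors of the restriction through the origin are $z=\pm x_2$ and $z=\pm x_4$. The line $z=x_2=x_4$ lies on exactly two of them. These two are not orthogonal, so they are not balanced, and Theorem \ref{t:criterion} applies.
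\end{proof}

\section{Rationality of covectors and phases}\label{s:lattice}

In this section \eqref{F} is an arbitrary solution of WDVV equations. We regard the affine functions on $V$ modulo constants from $\pi\Q$ as a vector space over $\Q$. Two indices belong to the same \emph{class} if the images of the corresponding functions $\ell_j$ are proportional over $\Q$. We delete every class whose total contribution to $T$ is zero.

The contribution of each remaining class is periodic, and it has a pole by Lemma \ref{l:liouville}. So it has infinitely many poles, which are level sets $\ell_j\in\pi\Q$ for $j$ in the class. We call them the \emph{poles of the class}. An index outside the class belongs to $J_H$ for at most one such pole $H$.

Let $M_\Q$ be the span of the images of the remaining $\ell_j$, and let $\ta_j$ be the image of $\ell_j$ in $M=M_\Q\otimes_\Q\C$. There is a linear map $\rho\colon M\to V^*$ with $\rho(\ta_j)=\alpha_j$. We will show that it is an isomorphism.

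\begin{lemma}\label{l:lift}
Let $H$ be a pole of the class of $j$, and let $u\in\ker\alpha_j$. Then on $H$ we have
\begin{equation}\label{lift}
\sum_{\alpha_k\notin\C\alpha_j}c_k(\alpha_j,\alpha_k)\alpha_k(u)\cot\ell_k\;\ta_j\wedge\ta_k=0 .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{l:liouville} it suffices to show that the residues vanish, that is,
\begin{equation}\label{liftres}
\sum_{k\in J_Y\setminus J_H}c_k(\alpha_j,\alpha_k)\,\ta_j\wedge\ta_k=0
\end{equation}
for each $Y\subset H$ of dimension $N-2$. For $l\in J_Y\setminus J_H$ put $L=\Q\ell_j+\Q\ell_l+\pi\Q$ and $I=\{k\in J_Y\colon\ell_k\in L\}$. The distinct sets $I\setminus J_H$ partition $J_Y\setminus J_H$.

Let $s$ be a common denominator of the coefficients of $\ell_j$ and $\ell_l$ in all the functions $\ell_k\in L$. For $(m,n)\in\Z^2$ let $Y'$ be the translate of $Y$ on which the values of $(\ell_j,\ell_l)$ are increased by $\pi s(m,n)$. If $\ell_k\in L$, then $k\in J_{Y'}$ exactly when $k\in J_Y$. If $k\in J_{Y'}$ for three non-collinear pairs $(m,n)$, then $\ell_k\in L$. So by avoiding finitely many lines we can choose $(m,n)$ with $J_{Y'}=I$.

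Let $H'\supset Y'$ be parallel to $H$. Then $J_{H'}$ is the intersection of $J_H$ with the class of $j$, so $H'$ is a mirror. It is balanced by Theorem \ref{t:criterion}, which gives $\sum_{k\in I}c_k(\alpha_j,\alpha_k)\alpha_j\wedge\alpha_k=0$. Since $\rho$ is injective on the span of $\ta_j$ and $\ta_l$, the same relation holds for $\ta_j\wedge\ta_k$. Summing over the sets $I$ we get \eqref{liftres}.
\end{proof}

Define a lift of $K$ with values in $\bigwedge^2M$ by
$$\widetilde K(u,v)=\sum_{j<k}c_jc_k(\alpha_j,\alpha_k)\cot\ell_j\cot\ell_k\;(\alpha_j\wedge\alpha_k)(u,v)\;\ta_j\wedge\ta_k.$$

\begin{lemma}\label{l:codazzi}
The tensor $\widetilde K$ is constant, and $\widetilde K(\alpha_j^\vee,v)\in\ta_j\wedge M$ for all $j$ and $v$.
\end{lemma}
\begin{proof}
The poles of $\widetilde K$ are at most simple. The residue along a hyperplane $H$ is a sum over the classes having a pole at $H$. The summand for the class of $j$ is a multiple of the left-hand side of \eqref{lift} at the vector $\alpha_j(u)v-\alpha_j(v)u$. So $\widetilde K$ is constant by Lemmas \ref{l:lift} and \ref{l:liouville}.

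Now choose a pole $H$ of the class of $j$ such that $J_H$ is contained in this class. The symmetric form
$$B(u,v)=\sum_kc_k\alpha_k(u)\alpha_k(v)\cot\ell_k\;\ta_k\ \in\ M/\C\ta_j$$
is regular at a generic point of $H$. At this point Lemma \ref{l:lift} gives $B(\alpha_j^\vee,u)=\alpha_j(u)\theta$ for some $\theta$ and all $u\in V$. Let $e_1,\dots,e_N$ be an orthonormal basis of $V$. The image of $\widetilde K(\alpha_j^\vee,v)$ in $\bigwedge^2(M/\C\ta_j)$ equals
$$\sum_sB(\alpha_j^\vee,e_s)\wedge B(v,e_s)=\theta\wedge B(v,\alpha_j^\vee)=\alpha_j(v)\,\theta\wedge\theta=0,$$
as required.
\end{proof}

\begin{theorem}\label{t:lattice}
After a translation, every solution \eqref{F} of WDVV equations can be written with covectors $\alpha_j$ in a lattice of rank $N$ and phases $a_j\in\pi\Q$.
\end{theorem}
\begin{proof}
By \eqref{K} and \eqref{WDVV} the covectors $\alpha_j$ span $V^*$, so $\rho$ is surjective. Let $\alpha_j,\alpha_k$ be non-collinear. By Lemma \ref{l:codazzi} the bivector $\widetilde K(\alpha_j^\vee,\alpha_k^\vee)$ is a multiple of $\ta_j\wedge\ta_k$. Applying $\rho$ and using \eqref{WDVV} we find
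\begin{equation}\label{Ktilde}
\widetilde K(\alpha_j^\vee,\alpha_k^\vee)=-4\lambda^{-2}\,\ta_j\wedge\ta_k.
\end{equation}

Note that if $z\in\ker\rho$ and $z\wedge\ta_k=0$, then $z=0$. Suppose that $\alpha_l=r\alpha_j$. Taking $z=\ta_l-r\ta_j$ and $\alpha_k\notin\C\alpha_j$, we deduce from \eqref{Ktilde} that $\ta_l=r\ta_j$. So \eqref{Ktilde} holds for all pairs $j,k$. By linearity it gives $z\wedge\ta_k=0$ for every $z\in\ker\rho$, hence $\rho$ is injective.

Thus $M_\Q$ has a basis given by $N$ of the functions $\ell_j$, and their linear parts are independent over $\C$. It remains to move the origin to their common zero.
\end{proof}

\section{Planar subsystems of positive solutions}\label{s:planes}

\begin{definition}
A solution \eqref{F} is positive if $V$ has a real form on which all $\alpha_j$ are real, $G$ is positive definite, and $G_H$ is positive semidefinite for every hyperplane $H$.
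\end{definition}

Any solution \eqref{standard} with $c_\alpha>0$ is positive, and so is the solution from Proposition \ref{p:example}. From now on $F$ is a positive solution, translated as in Theorem \ref{t:lattice}.

Each family of parallel mirrors, together with the forms $G_H$, is periodic. We normalise its normal covector $\alpha$ so that the least period in the coordinate $\alpha(x)$ is $\pi$, and we call $\pm\alpha$ \emph{roots}. The set $R$ of roots generates a lattice $\Lambda$ of rank $N$. Put $q^\alpha=e^{2\ii\alpha(x)}$. The mirrors with root $\alpha$ are given by $\zeta q^\alpha=1$, where $\zeta$ runs over a finite set $Z_\alpha$ of roots of unity. For them $G_H=w_\zeta\,\alpha\otimes\alpha$ with \emph{weights} $w_\zeta>0$. Comparing the poles and using Lemma \ref{l:liouville} we get
$$T=-2\ii\sum_{\alpha\in R/\pm1}\phi_\alpha(q^\alpha)\,\alpha^{\otimes3},\qquad
\phi_\alpha(q)=\frac12\sum_{\zeta\in Z_\alpha}w_\zeta\frac{1+\zeta q}{1-\zeta q}=\frac{t_\alpha}2+\sum_{k\geq1}k^3n_{k\alpha}q^k,$$
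where $t_\alpha=\sum w_\zeta$ and $k^3n_{k\alpha}=\sum w_\zeta\zeta^k$.

Put $n_\gamma=0$ if $\gamma$ is not a positive integer multiple of a root, and let $S=\{\gamma\colon n_\gamma\neq0\}$. We have $n_{-\gamma}=\overline{n_\gamma}$, so $S=-S$. By minimality of the period, the integers $k$ with $k\alpha\in S$ have greatest common divisor $1$.

The balancing condition takes the following form. For each point $x$ on a mirror with root $\alpha$ and each plane $\Pi\subset V^*$ containing $\alpha$,
\begin{equation}\label{balance}
\sum w\,(\alpha,\beta)\,\alpha\wedge\beta=0,
\end{equation}
where the sum is over the mirrors through $x$ with root $\beta\in\Pi$, and $w$ is the weight of the mirror. In particular, the mirrors with roots in a given subspace are balanced on their own.

Let $\sigma$ be a field automorphism of $\C$. Replace each $\zeta$ by $\sigma(\zeta)$ and keep the roots, the weights and $G$ unchanged. The action of $\sigma$ on the torus $\operatorname{Hom}(\Lambda,\C^*)$ preserves the incidences of mirrors, so it preserves \eqref{balance}. By Theorem \ref{t:criterion} we obtain another positive solution with the same $R$ and $t_\alpha$. We call it a \emph{conjugate} of $F$.

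A root $\alpha$ is \emph{invariant} if $\phi_\alpha$ is the same for all conjugates. This means that $w_\zeta$, extended by zero, depends only on the order of $\zeta$. In this case $w_\zeta=\sum_{k\colon\zeta^k=1}k^2c_{k\alpha}$ for unique real numbers $c_{k\alpha}$, $k\geq1$, almost all zero. By the multiplication formula for the cotangent,
\begin{equation}\label{GV}
-2\ii\phi_\alpha(q^\alpha)=\sum_kk^3c_{k\alpha}\cot k\alpha(x),\qquad\sum_\zeta w_\zeta\zeta^{\pm k}=\sum_{l\mid k}l^3c_{l\alpha}.
\end{equation}
So an invariant root contributes terms without phases to $F$, and $c_\alpha=n_\alpha$.

For the rest of the section we fix a real plane $\Pi$ spanned by roots, with an area form $[\cdot,\cdot]$. Let $\dots,\beta_{i-1},\beta_i,\beta_{i+1},\dots$ be its roots in the counterclockwise cyclic order. We call $\Pi$ \emph{irreducible} if it has at least three pairs of roots. The first lemma is analogous to the simpliciality of Euclidean $\vee$-systems \cite{BPV}.

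\begin{lemma}\label{l:acute}
If $\Pi$ is irreducible, then $(\beta_i,\beta_{i+1})>0$. Otherwise $(\beta_i,\beta_{i+1})=0$.
\end{lemma}
\begin{proof}
Consider the roots $\beta$ with $[\beta_i,\beta]>0$. Each of them has a mirror which meets a mirror of $\beta_i$. So by \eqref{balance} the numbers $(\beta_i,\beta)$ either all vanish or take both signs. The first case occurs exactly when there is only one such $\beta$. In the second case the root closest to $\beta_i$ forms an acute angle with it.
\end{proof}

Assume from now on that $\Pi$ is irreducible. Choose an open half-plane with no roots on its boundary, let $R_+$ be the set of its roots, and define the cubic form
$$P(\gamma)=\frac12\sum_{\delta\in R_+}t_\delta(\delta,\gamma)[\delta,\gamma]^2.$$
By Theorem \ref{t:criterion} the sum of $(\delta,\epsilon)[\delta,\epsilon]^2\phi_\delta(q^\delta)\phi_\epsilon(q^\epsilon)$ over the pairs in $R_+$ is constant. Taking the coefficient of $q^\gamma$ for $\gamma$ in the half-plane gives
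\begin{equation}\label{rec}
P(\gamma)n_\gamma+\sum_{\delta+\epsilon=\gamma}(\delta,\epsilon)[\delta,\epsilon]^2n_\delta n_\epsilon=0,
\end{equation}
where the sum is over unordered pairs of elements of $S$ in the half-plane. We use \eqref{rec} as a recursion, in the spirit of the reconstruction theorem of Kontsevich and Manin \cite{KM}.

\begin{lemma}\label{l:rec}
Let $\alpha,\beta$ be the two extreme roots of $R_+$. Then $P(\alpha)=P(\beta)=0$, and $P$ is positive on the other roots of $R_+$. Every element of $S$ in the half-plane is a sum of elements of $S$ lying on the rays of $\alpha$ and $\beta$. Given $G$, the roots and the numbers $t_\delta$, the functions $\phi_\alpha,\phi_\beta$ determine $\phi_\delta$ for all roots $\delta\in\Pi$.
\end{lemma}
\begin{proof}
For $\gamma\in S$ on an extreme ray the sum in \eqref{rec} vanishes, so $P(\gamma)=0$. Hence $P(\gamma)$ is the product of $[\alpha,\gamma][\gamma,\beta]$ and a linear form. Let $\alpha'\in R_+$ be the root next to $\alpha$. It becomes extreme when $\alpha$ is replaced by $-\alpha$, so
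$$P(\alpha')=t_\alpha(\alpha,\alpha')[\alpha,\alpha']^2>0$$
by Lemma \ref{l:acute}. The same holds for the root next to $\beta$, and hence $P$ is positive between these two roots. The other statements follow from \eqref{rec} by induction.
\end{proof}

\begin{lemma}\label{l:basis}
Any two consecutive roots of $\Pi$ form a basis of the lattice generated by $R\cap\Pi$, and $R\cap\Pi\subset S$.
\end{lemma}
\begin{proof}
The sets $R\cap\Pi$ and $S\cap\Pi$ generate the same group, so the first statement follows from Lemma \ref{l:rec}. Normalise the area form by $[\beta_i,\beta_{i+1}]=1$. Then $\beta_{i-1}+\beta_{i+1}=d_i\beta_i$ with positive integers $d_i$.

Let $\mu_i=e_i\beta_i$ be the least positive multiple of $\beta_i$ in $S$. By Lemma \ref{l:rec} the least positive value of $[\beta_i,\cdot]$ on $S\cap\Pi$ equals both $e_{i-1}$ and $e_{i+1}$. So $\Delta=e_ie_{i+1}$ does not depend on $i$, and it is the least positive value of the area form on $S\cap\Pi$. Take the half-plane with extreme roots $\beta_i,-\beta_{i-1}$. For $\gamma=\mu_i-\mu_{i-1}$ the sum in \eqref{rec} has exactly one term, which is non-zero. Hence $\mu_i-\mu_{i-1}\in S$.

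Choose $i$ such that $\mu_i$ is longest. Then $\mu_{i-1}+\mu_{i+1}=s\mu_i$ with $s=d_ie_{i+1}/e_i<2$. Since
$$[\mu_{i-1},\mu_{i+1}]=s\Delta,\qquad[\mu_{i+1},\mu_i-\mu_{i-1}]=(s-1)\Delta,$$
we get $s=1$. By minimality of $\Delta$, the only elements of $S$ on the line $[\beta_i,\cdot]=e_{i-1}$ are $-\mu_{i-1}$ and $\mu_{i+1}=\mu_i-\mu_{i-1}$.

Suppose that $e_i>1$. Take the least $k>0$ with $k\beta_i\in S$ and $e_i\nmid k$. Then $\gamma=k\beta_i-\mu_{i-1}$ is not in $S$, while the sum in \eqref{rec} has exactly one term, which is non-zero. This contradiction gives $e_i=1$. Now $s=1$ gives $e_{i+1}=1$, so $\Delta=1$.
\end{proof}

By a \emph{cycle} we mean a finite centrally symmetric set of at least six vectors in a plane lattice, such that any two cyclically consecutive vectors form a basis. A vector $b$ of a cycle has \emph{degree} $d$ if its two neighbours add up to $db$. Vectors of degree $1$ are called \emph{ears}. The following facts belong to the theory of frieze patterns \cite{CC,C}. We include the short proof.

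\begin{lemma}\label{l:cycle}
\textup{(1)} If two vectors of a cycle form a basis and are not consecutive, then their sum is in the cycle. In particular, for any basis contained in the cycle, the sum or the difference of its vectors is in the cycle.

\textup{(2)} Every cycle has an ear with a neighbour of degree at most $2$, or a vector of degree $3$ between two ears.
\end{lemma}
\begin{proof}
(1) Otherwise the sum would be a combination with positive integer coefficients of two consecutive vectors in the cone of the basis. These have non-negative integer coordinates, so they would be the basis vectors themselves.

(2) We may assume that no two ears are adjacent. Delete all the ears. Consecutive remaining vectors still form bases, and the degree of a remaining vector drops by the number of adjacent ears. A longest remaining vector has new degree at most $1$, while its original degree is at least $2$. This implies the statement.
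\end{proof}

The roots of $\Pi$ form a cycle. Let $\alpha=\beta_i$ have degree $d$. By Lemma \ref{l:cycle}(1) the roots $\gamma$ with $[\alpha,\gamma]=1$ are exactly
$$\gamma_k=-\beta_{i-1}+k\alpha,\qquad0\leq k\leq d,$$
where $\gamma_d=\beta_{i+1}$. We call them a \emph{basic $\alpha$-series of length $d$}. Put $u_k=(\alpha,\gamma_k)$, $n_k=n_{\gamma_k}\neq0$ and $t=t_\alpha$. Lemma \ref{l:acute} gives $u_0<0<u_d$.

Let $P$ and $P'$ be the cubic forms for the sets $R_+$ obtained by adding $\alpha$ and $-\alpha$, respectively, to the roots $\delta$ with $[\alpha,\delta]>0$. On the line $[\alpha,\gamma]=1$ with the coordinate $u=(\alpha,\gamma)$ we have
\begin{equation}\label{PP}
P=p(u)+\tfrac12tu,\qquad P'=p(u)-\tfrac12tu.
\end{equation}
Here $\deg p\leq2$ because $P(\alpha)=0$, and $p(0)>0$ because all its terms are positive. Let $P_k,P_k'$ be the values at $\gamma_k$. By Lemma \ref{l:rec} we have $P_0=P'_d=0$, and the other values with $0\leq k\leq d$ are positive. Relations \eqref{rec} become
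\begin{equation}\label{row}
P_kn_k=-\sum_{l<k}\Big(\sum_\zeta w_\zeta\zeta^{k-l}\Big)u_ln_l,\qquad
P'_kn_k=\sum_{l>k}\Big(\sum_\zeta w_\zeta\zeta^{k-l}\Big)u_ln_l,
\end{equation}
where $\zeta\in Z_\alpha$. They hold for all $k\in\Z$, with $n_k=0$ outside $0\leq k\leq d$. Put
$$D(q)=\sum_{k=0}^du_kn_kq^k=u_0n_0\prod_{s=1}^d(1-\xi_sq).$$
By \eqref{row} the product $\phi_\alpha D$ is a polynomial. Hence all elements of $Z_\alpha$ occur among the $\xi_s$.

\begin{proposition}\label{p:short}
If $d\leq3$, then $Z_\alpha$ consists of one point or of two opposite points.
\end{proposition}
\begin{proof}
We may assume that $2\leq|Z_\alpha|\leq d$. Compare the first relation \eqref{row} for $k=1$ and the second one for $k=d-1$ with the coefficients of $D$. We get
\begin{equation}\label{first}
u_1\sum_\zeta w_\zeta\zeta=P_1\sum_s\xi_s,\qquad-u_{d-1}\sum_\zeta w_\zeta\zeta^{-1}=P'_{d-1}\sum_s\xi_s^{-1}.
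\end{equation}
Let $Z_\alpha=\{\zeta_1,\zeta_2,\dots\}$ have weights $w_1,w_2,\dots$, and put
$$r_j=1-u_1w_j/P_1,\qquad r'_j=1+u_{d-1}w_j/P'_{d-1}.$$
Since $0<w_j\leq t$, the number $P_1r_j$ lies between $P_1$ and $P_1'$. So $r_j>0$, and similarly $r_j'>0$. These numbers are the same for all conjugates of $F$. If they determine the real part of a ratio $z=\zeta_j/\zeta_k$, then the algebraic integer $z+z^{-1}$ is fixed by every $\sigma$. In that case $z=-1$ or $\operatorname{Re}z\geq-\frac12$.

Suppose first that $|Z_\alpha|=d$. Then \eqref{first} gives $\sum r_j\zeta_j=0$, which proves the statement for $d=2$. For $d=3$ this relation determines all $\operatorname{Re}(\zeta_j/\zeta_k)$ by the cosine rule. It also shows that the three arcs between the points $\zeta_j$ are shorter than $\pi$. So each arc is at most $2\pi/3$, and hence they are equal. Then $D$ is a binomial and $u_1n_1=u_2n_2=0$, which is impossible.

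It remains to consider $d=3$ and $|Z_\alpha|=2$. Let $\xi$ be the third of the numbers $\xi_s$. By \eqref{first} we have $-\xi=r_1\zeta_1+r_2\zeta_2$ and $-\xi^{-1}=r_1'\zeta_1^{-1}+r_2'\zeta_2^{-1}$. So $z=\zeta_1/\zeta_2$ satisfies
$$1=r_1r_1'+r_2r_2'+r_1r_2'z+r_2r_1'z^{-1}.$$
Suppose that $z\neq-1$. The imaginary part gives $r_1r_2'=r_2r_1'$, and we denote this number by $r$. The real part determines $\operatorname{Re}z$, so $\operatorname{Re}z\geq-\frac12$. As $r_1r_1'+r_2r_2'\geq2r$, we conclude that $r\leq1$.

If $u_1\leq0\leq u_2$, then $r>1$ by the definition of $r_j$ and $r'_j$, a contradiction. Otherwise we may assume that $0<u_1<u_2$, after replacing $\alpha$ by $-\alpha$ and reversing the series if necessary. The equality $r_1r_2'=r_2r_1'$ reads $(w_1-w_2)(u_1/P_1+u_2/P_2')=0$, so $w_1=w_2=t/2$. Put $g(u)=2p(u)/(tu)$. Then
$$\frac1r=\Big(1+\frac1{g(u_1)}\Big)\Big(1-\frac1{g(u_2)}\Big).$$
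The function $g$ is convex for $u>0$ because $p(0)>0$, and $g(u_2)>1=g(u_3)$ by \eqref{PP}. Hence $g(u_1)>g(u_2)$, which again gives $r>1$. Thus $z=-1$.
\end{proof}

\begin{proposition}\label{p:plane}
There is a translation by a vector $x_0$ with $\Lambda(x_0)\subset\pi\Q$ after which all roots of $\Pi$ are invariant and two consecutive roots have mirrors through the origin.
\end{proposition}
\begin{proof}
By Lemma \ref{l:cycle}(2) there are two consecutive roots of degree at most $3$. By Proposition \ref{p:short} we can translate so that each of their sets $Z_\alpha$ is $\{1\}$ or $\{1,-1\}$. These two roots are then invariant. By Lemma \ref{l:rec} every conjugate has the same functions $\phi_\delta$, $\delta\in R\cap\Pi$, as $F$.
\end{proof}

Let us call a basic series \emph{short} if $d\leq3$, or if $d=4$ and $u_2=0$.

\begin{proposition}\label{p:mult}
Let $\alpha$ be an invariant root with $n_\alpha>0$ which has a short basic series. Then $c_\alpha>0$, $c_{2\alpha}\geq0$, $c_{3\alpha}\geq0$, and $c_{k\alpha}=0$ for $k>3$.
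\end{proposition}
\begin{proof}
It suffices to show that all elements of $Z_\alpha$ have order at most $3$. Indeed, then $4c_{2\alpha}$ and $9c_{3\alpha}$ are weights or zero, and $c_\alpha=n_\alpha$.

Let $d\leq3$. By Proposition \ref{p:short} and invariance, $Z_\alpha\subset\{\pm1\}$ or $Z_\alpha=\{\pm\ii\}$. The second case would give $n_\alpha=0$.

Let $d=4$ and $u_2=0$. Since $P_0=P_4'=0$, the polynomial $p$ is even and $P'_{4-k}=P_k$. By \eqref{GV} and \eqref{row} the sequences $n_k$ and $n_{4-k}$ satisfy the same recursion, so they are proportional. They are equal because $n_2\neq0$. Hence
$$D=u_0n_0(1-q^2)(1+bq+q^2),\qquad b=\frac{n_1}{2n_0}=-\frac{u_0n_\alpha}{2P_1}>0.$$
A non-real $\zeta\in Z_\alpha$ and all its Galois conjugates satisfy $\zeta+\zeta^{-1}=-b<0$. So $\zeta$ has order $3$.
\end{proof}

\section{Positive solutions and trigonometric $\vee$-systems}\label{s:positive}

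In this section we combine the results on planes. By a \emph{subsystem} $R'$ we mean the set of roots in a subspace. It is \emph{irreducible} if it is not a union of two non-empty mutually orthogonal parts. The set $R$ itself is irreducible. Indeed, otherwise $K(\alpha^\vee,\beta^\vee,\alpha^\vee,\beta^\vee)=0$ for roots $\alpha,\beta$ from different parts, contrary to \eqref{WDVV}.

A generic real vector $v$ defines the positive roots of $R'$ by $\alpha(v)>0$, and we call $\alpha(v)$ the \emph{height} of $\alpha$. A positive root is \emph{simple} if it is an extreme positive root of every plane which contains it and is spanned by roots of $R'$.

\begin{lemma}\label{l:simple}
The simple roots form a basis of the lattice generated by $R'$, in which positive roots have non-negative coordinates. If $R'$ is irreducible, then the graph joining non-orthogonal simple roots is connected. Each root is simple for some $v$.
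\end{lemma}
\begin{proof}
By Lemma \ref{l:acute} distinct simple roots have non-positive inner products. As they lie in an open half-space, they are linearly independent. By Lemma \ref{l:basis} any other positive root is a combination with positive integer coefficients of the two extreme roots of an irreducible plane. These two roots are non-orthogonal and have smaller height. Induction on the height gives the first statement. It also shows that each root lies in the span of one component of the graph, which gives the second. Finally, $\alpha$ has the least positive height for a suitable $v$ near a generic point of $\ker\alpha$, and then it is simple.
\end{proof}

\begin{lemma}\label{l:rank3}
If $N\geq3$, then every root $\alpha$ has a short basic series in some irreducible plane.
\end{lemma}
\begin{proof}
By Lemma \ref{l:simple} we can include $\alpha$ in a connected triple of simple roots. The roots in their span form an irreducible subsystem $R'$ of rank $3$. Project its lattice along $\alpha$, and let $C$ be the set of primitive vectors of the projected lattice lying on the rays of the projected roots.

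Let $b,b'\in C$ be consecutive. Choose a half-plane whose extreme vectors in $C$ are $b,-b'$, and lift it to a set of positive roots of $R'$ in which $\alpha$ is simple. By Lemma \ref{l:simple} the other two simple roots project to $b$ and $-b'$, and these vectors form a basis.

In particular, there are roots over every $b\in C$. Put $u(\gamma)=(\alpha,\gamma)/(\alpha,\alpha)$, let $I_b$ be the set of values of $u$ on the roots over $b$, and let $d_b=|I_b|-1$. Either $I_b=\{0\}$, or these roots form a basic $\alpha$-series of length $d_b$. In the latter case $I_b$ is a progression with step $1$, from a negative number to a positive one. Also $I_{-b}=-I_b$.

We will use the following consequence of Lemmas \ref{l:acute}, \ref{l:basis} and \ref{l:cycle}(1).
\begin{itemize}
\item[$(*)$] If non-orthogonal roots $\gamma,\delta\in R'$ project to a basis, then $\gamma+\delta$ or $\gamma-\delta$ is a root.
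\end{itemize}
For roots over consecutive $b,b'$ only the difference can be a root. We claim that for such $b,b'$:
\begin{itemize}
\item[(a)] $d_b$ and $d_{b'}$ are not both zero;
\item[(b)] if $d_{b'}=0$, then $b-b'\in C$ and $I_b\subset I_{b-b'}$;
\item[(c)] in all cases $b-b'\in C$ and $d_{b-b'}\geq d_b+d_{b'}-2$.
\end{itemize}
Statement (a) holds since the graph of simple roots is connected. For the same reason, if $d_{b'}=0$, then the root over $b'$ is not orthogonal to the simple root over $b$. It is then not orthogonal to any root over $b$, so $(*)$ gives (b). This also proves (c) when $d_bd_{b'}=0$. Otherwise, each end of the series over $b'$ is orthogonal to at most one root over $b$. So $I_{b-b'}$ contains a value at least $\max I_b-\min I_{b'}-1$ and a value at most $\min I_b-\max I_{b'}+1$, which gives (c). In particular, $C$ is a cycle.

We may assume that no $d_b$ equals $1$, $2$ or $3$. Let $a=b+b'$ be an ear of $C$ with neighbours $b,b'$. Adding the inequalities (c) for the pairs $a,b$ and $a,b'$ gives $d_a\leq2$, so $d_a=0$. Applying (b) to both pairs we get
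\begin{equation}\label{ear}
I_a=\{0\},\qquad I_{b-a}=I_b.
\end{equation}
By (a) we have $d_b\geq4$, and no two ears are adjacent.

By Lemma \ref{l:cycle}(2) we can choose $a$ and $b$ so that the other neighbour $e$ of $b$ is $2b-a$, or is an ear equal to $3b-a$. In the first case $d_{b-e}=d_b$ by \eqref{ear}. Then (c) gives $d_e\leq2$, so $I_{2b-a}=\{0\}$. In the second case \eqref{ear} for the ear $e$ gives $I_{2b-a}=-I_{b-e}=-I_b$. Replacing $\alpha$ by $-\alpha$ if necessary, let $I_b$ run from $-L$ to $U$, where $0<L\leq U$. In both cases $\max I_{2b-a}\leq L$.

Let $\gamma$ be the root over $b$ with $u(\gamma)=U$. There is a root $\delta$ over $b-a$ with $u(\delta)\in\{U-1,U-2\}$ which is not orthogonal to $\gamma$. The difference $\gamma-\delta$ is not a root, because $I_a=\{0\}$. So $\gamma+\delta$ is a root by $(*)$, and $2U-2\leq L\leq U$. Together with $L+U\geq4$ this gives $L=U=2$. Hence the series over $b$ is short.
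\end{proof}

We can now remove the phases.

\begin{theorem}\label{t:positive}
After a translation and a rescaling, every positive solution \eqref{F} takes the form \eqref{standard} with real multiplicities. If $N\geq3$, then this can be done so that $\A$ is a trigonometric $\vee$-system with positive multiplicities.
\end{theorem}
\begin{proof}
For $N=2$ apply the translation from Proposition \ref{p:plane}.

Let $N\geq3$ and fix a set of simple roots of $R$. Each simple root $\alpha$ lies in an irreducible plane. By Proposition \ref{p:plane} it becomes invariant after $Z_\alpha$ is multiplied by a root of unity. Then $n_\alpha$ is real and non-zero, and multiplying $Z_\alpha$ by $-1$ if necessary we get $n_\alpha>0$. The simple roots form a basis of $\Lambda$, so one translation achieves this for all of them.

Any other positive root lies in an irreducible plane whose extreme roots have smaller height. By Lemma \ref{l:rec} and induction on the height, all roots are invariant.

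We claim that $n_\alpha>0$ for all roots. By the same induction it is enough to show that, in an irreducible plane, $n_{\beta_{i-1}}>0$ and $n_{\beta_i}>0$ imply $n_{\beta_{i+1}}>0$. Consider the basic series of $\alpha=\beta_i$ in this plane, so that $n_0>0$. By Lemma \ref{l:rank3}, Proposition \ref{p:mult} and \eqref{GV}, all the sums $\sum w_\zeta\zeta^{k-l}$ in \eqref{row} are positive. Let $m$ be the least index with $u_m\geq0$. The first relations \eqref{row} show successively that $n_1,\dots,n_m$ are positive. The second ones show that $n_d,n_{d-1},\dots,n_m$ have the same sign. Hence $n_d>0$, which proves the claim. By Lemma \ref{l:rank3} and Proposition \ref{p:mult} all $c_{k\alpha}$ are now non-negative, and every root has a mirror through the origin.

For any $N\geq2$ let $\A$ consist of the covectors $k\alpha$ with $\alpha$ a positive root and $c_{k\alpha}\neq0$. By \eqref{GV} we have $T=\sum_{\gamma\in\A}c_\gamma\cot\gamma\;\gamma^{\otimes3}$. The form $G_\A$ is the sum of $G_H$ over the mirrors through the origin. If $\alpha$ is the root of such a mirror, then summing \eqref{balance} at $x=0$ over the planes gives $G_\A(\alpha^\vee,\cdot)=h_\alpha\alpha$ with $h_\alpha>0$. By symmetry of $G_\A$ we have $h_\alpha=h_\beta$ whenever $(\alpha,\beta)\neq0$. These roots include a basis of $V^*$ with a connected graph, so $G_\A=hG$ for some $h>0$. A rescaling brings $F$ to the form \eqref{standard}.

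For $N\geq3$ the multiplicities are positive. So $\A$ is a trigonometric $\vee$-system by \cite[Theorem 2.9]{AF}, as quoted in section \ref{s:criterion}.
\end{proof}

\begin{corollary}
Let \eqref{standard} be a solution with positive multiplicities. Let $X$ be an intersection of hyperplanes $\alpha(x)=\pi k$, where $\alpha\in\A$ and $k\in\Z$, with $\dim X\geq2$. After a suitable choice of the origin in $X$ and a rescaling, the restriction $F_X$ is a solution of the form \eqref{standard}. If $\dim X\geq3$, then it is given by a trigonometric $\vee$-system with positive multiplicities.
\end{corollary}
\begin{proof}
All these hyperplanes are mirrors, and $W_0=0$. So \eqref{FX} is a positive solution by Theorem \ref{t:restriction}, and Theorem \ref{t:positive} applies.
\end{proof}

\begin{remark}
The choice of the origin matters. Take $\A=F_4^+$ with multiplicity $r$ on the long roots $e^i\pm e^j$ and $s$ on the short roots, and let $X=\{(\frac\pi2,-\frac\pi2,\xi_1,\xi_2)\}$. The sum in \eqref{FX} equals
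$$\Big(r+\frac s2\Big)\big(f(\xi_1+\xi_2)+f(\xi_1-\xi_2)\big)+\sum_{i=1}^2\big((s-4r)f(\xi_i)+rf(2\xi_i)\big).$$
For $s<4r$ it has negative multiplicities. The translation by $(\frac\pi2,\frac\pi2)$ replaces the multiplicities $s-4r$ and $r$ with $4r-s$ and $s/4$.
\end{remark}

\end{document}
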